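\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newenvironment{proofclaim}{\noindent{\it Proof of claim.}\ }{\hfill$\triangle$\medskip}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1:} {\it #2}\ }
\newcommand{\DF}[1]{{\bf #1}}
\newcommand{\cK}{\mathfrak{C}}
\newcommand{\nato}{\mathbb{N}_0}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\UG}{UG}
\let\leq\leqslant
\let\geq\geqslant
\numberwithin{equation}{section}

\begin{document}
\title{\bf DP-colorings of digraphs and variable degeneracy:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Picasarri-Arrieta and Stiebitz characterized the uncolorable degree-feasible configurations of connected digraphs. Their theorem unites DP-coloring with variable degeneracy and contains many extensions of Brooks' theorem. We give a short, self-contained proof. It rests on counting the colorings that leave exactly one vertex uncolored. The count shows that, in a block, the value of each color is the degree of its vertex multiplied by a number that is constant on each component of the cover. The list of obstructions follows quickly from this identity.
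\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Picasarri-Arrieta and Stiebitz \cite[Theorem~4.1]{PS}, stated below as Theorem~\ref{thm:main}. The original proof examines a minimal counterexample in thirteen claims. It uses a variant of the ear decomposition and goes through the types of obstruction that may remain when a vertex or a path is deleted. We replace this analysis by one double count (Lemma~\ref{lem:density}), and we use induction only to split a digraph into its blocks. The count is combined with an end-block argument taken from the proof of the undirected case by Lu, Wang, and Wang \cite{LWW}.

Section~\ref{sec:prelim} fixes the notation for digraphs and covers. In Section~\ref{sec:main} we state the theorem and prove both of its directions, assuming only elementary facts about blocks. Section~\ref{sec:remarks} relates the proof to earlier ones.

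\section{Preliminaries}\label{sec:prelim}

Pairs of numbers are added and compared coordinatewise, and $\zero=(0,0)$. We write $T+x$ for $T\cup\{x\}$ and $T-x$ for $T\setminus\{x\}$.

\subsection{Graphs and digraphs}

Graphs are finite and simple. Digraphs are finite and have no loops or parallel arcs. Two opposite arcs form a \DF{digon}, and an arc in no digon is \DF{simple}. Replacing all edges of a graph $G$ by digons gives the \DF{bidirected graph} $D^\pm(G)$. An \DF{antidirected cycle} is an orientation of a cycle in which every vertex is a source or a sink; its length is even.

For a digraph $D$, the words adjacent, neighbor, connected, component and separating vertex refer to the \DF{underlying graph} $\UG(D)$. Connected graphs are nonempty. A connected graph or digraph without a separating vertex is a \DF{block}, and it is \DF{2-connected} if it also has at least three vertices. An \DF{end-block} of a connected graph $G$ is a maximal block in $G$ that contains at most one separating vertex of $G$. If $G$ is not a block, then it has at least two end-blocks.

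For a vertex $v$ and a vertex set $U$ of a digraph, put
\[
d_U(v)=\bigl(|N^+(v)\cap U|,\ |N^-(v)\cap U|\bigr),
\]
where $N^+(v)$ and $N^-(v)$ are the sets of out-neighbors and in-neighbors of $v$. The \DF{degree} of $v$ in $D$ is $d_D(v)=d_{V(D)}(v)$. We abbreviate $d_{\{u\}}(v)$ to $d_u(v)$. This pair records which arcs join $v$ to $u$, and it is nonzero exactly when $u$ and $v$ are adjacent.

\subsection{Covers of digraphs}

DP-coloring is due to Dvo\v{r}\'ak and Postle \cite{DP}, and its directed form to Bang-Jensen, Bellitto, Schweser, and Stiebitz \cite{BBSS}. A \DF{cover} $(X,H)$ of a digraph $D$ consists of a digraph $H$ and a partition of $V(H)$ into nonempty\footnote{Empty sets $X_v$ are not excluded in \cite{PS}. In Theorem~\ref{thm:main} they could occur only for $|D|=1$ and $H$ empty. This trivial case would have to be counted as an M-configuration.} sets $X_v$, $v\in V(D)$, with two properties. Every arc of $H$ leads from $X_u$ to $X_v$ for some arc $uv$ of $D$, and the arcs from $X_u$ to $X_v$ form a matching. The elements of $X_v$ are the \DF{colors} of $v$.

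A \DF{partial transversal} is a set $T\subseteq V(H)$ with at most one color of each vertex. Its \DF{domain} $\dom(T)$ is the set of vertices that have a color in $T$. If $\dom(T)=V(D)$, then $T$ is a \DF{transversal}. A transversal $T$ is \DF{saturated} if $H[T]$ has an arc from $X_u$ to $X_v$ for every arc $uv$ of $D$.

By the matching condition, every color $y\in X_u$ and every partial transversal $T$ satisfy
\begin{equation}\label{eq:cover}
\sum_{x\in X_v}d_y(x)\leq d_u(v)
\qquad\text{and hence}\qquad
\sum_{x\in X_v}d_T(x)\leq d_{\dom(T)}(v)
\end{equation}
for all $v\in V(D)$.

\section{Uncolorable configurations}\label{sec:main}

\subsection{Configurations and the main theorem}

Variable degeneracy was introduced for graphs by Borodin, Kostochka, and Toft \cite{BKT}. It was carried over to digraphs by Bang-Jensen, Schweser, and Stiebitz \cite{BSS} and, in the two-coordinate form used here, by Gon\c{c}alves, Picasarri-Arrieta, and Reinald \cite{GPR}.

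A \DF{configuration} $\cK=(D,X,H,f)$ consists of a digraph $D$, a cover $(X,H)$ of $D$, and a function $f\colon V(H)\to\nato^2$. It is \DF{degree-feasible} if
\[
f(X_v):=\sum_{x\in X_v}f(x)\geq d_D(v)\qquad\text{for all }v\in V(D).
\]
A \DF{core} is a nonempty set $Q\subseteq V(H)$ with $d_Q(x)\geq f(x)$ for all $x\in Q$. A partial transversal $T$ is \DF{good} if it contains no core; in the language of \cite{PS}, this says that $H[T]$ is strictly $f$-degenerate. The configuration is \DF{colorable} if it has a good transversal, and \DF{uncolorable} otherwise. For a good $T$ and a color $x$ of a vertex outside $\dom(T)$,
\begin{equation}\label{eq:extend}
d_T(x)\not\geq f(x)\quad\text{implies that }T+x\text{ is good},
\end{equation}
because a core in $T+x$ would have to contain $x$.

There are five \DF{basic} types of configuration. Each comes with pairwise disjoint transversals $T_i$, and $f=\zero$ outside their union.

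\begin{enumerate}[label={\rm(\Roman*)}]
\item \DF{M-configuration.} $D$ is a block, there is one transversal $T_1$, it is saturated, and $f(x)=d_D(v)$ for $x\in T_1\cap X_v$.
\item \DF{K-configuration.} $D=D^\pm(K_n)$, the transversals $T_1,\dots,T_r$ ($r\geq1$) are saturated, and $f=(n_i,n_i)$ on $T_i$, where $n_1,\dots,n_r$ are positive integers with sum $n-1$.
\item \DF{Odd C-configuration.} $D=D^\pm(C_n)$ with $n\geq5$ odd, the two transversals $T_1,T_2$ are saturated, and $f=(1,1)$ on $T_1\cup T_2$.
\item \DF{Even C-configuration.} $D=D^\pm(C_n)$ with $n\geq4$ even, the two transversals satisfy $H[T_1\cup T_2]=D^\pm(C_{2n})$, and $f=(1,1)$ on $T_1\cup T_2$.
\item \DF{A-configuration.} $D$ is an antidirected cycle of length $n$, and the two transversals induce an antidirected cycle $H[T_1\cup T_2]$ of length $2n$. On $T_1\cup T_2$, the function $f$ is $(1,0)$ at the colors of sources and $(0,1)$ at the colors of sinks.
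\end{enumerate}

Suppose that $D$ is the union of two subdigraphs $D^1,D^2$ of order at least two with exactly one common vertex $v$, and let $(X^i,H^i)$ be the restriction of $(X,H)$ to $D^i$. We say that $\cK$ arises by \DF{merging} the configurations $\cK^i=(D^i,X^i,H^i,f^i)$, $i=1,2$, if $f=f^1+f^2$ on $X_v$ and $f=f^i$ on $V(H^i)\setminus X_v$. A configuration is \DF{constructible} if it is basic or arises by merging two constructible configurations. Up to the names of vertices and colors, this is the definition in \cite{PS}.

\begin{theorem}[Picasarri-Arrieta and Stiebitz \cite{PS}]\label{thm:main}
A configuration $(D,X,H,f)$ with $D$ connected is degree-feasible and uncolorable if and only if it is constructible.
\end{theorem}

\subsection{Constructible configurations are uncolorable}

This direction is routine, and we argue essentially as in \cite{PS}.

\begin{proposition}\label{prop:easy}
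Every constructible configuration is degree-feasible and uncolorable.
\end{proposition}

\begin{proof}
The equality $f(X_v)=d_D(v)$ holds in the basic types and is preserved by merging. It remains to find a core in an arbitrary transversal $T$.

Let the configuration be basic. A color with $f(x)=\zero$ is a core by itself, so assume that $T\subseteq\bigcup T_i$. In type (I), $T$ is a core. In type (II), some set $T\cap T_i$ has more than $n_i$ elements, and it is a core. In the other types, any two adjacent colors of $T$ form a core, so it suffices to see that $T$ is not independent. In type (III), two consecutive vertices of the odd cycle take their colors from the same $T_i$. In types (IV) and (V), an independent set of size $n$ in the cycle of length $2n$ is one of its two bipartition classes. This bipartition is inherited from that of $\UG(D)$, so neither class is a transversal.

Now let the configuration arise by merging $\cK^1$ and $\cK^2$ at $v$. By induction, $T\cap V(H^i)$ contains a core $Q^i$ of $\cK^i$. If some $Q^i$ avoids $X_v$, then it is a core for $f$. Otherwise $Q^1$ and $Q^2$ both contain the color of $v$ in $T$, and $Q^1\cup Q^2$ is a core for $f$.
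\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call $\cK=(D,X,H,f)$ \DF{hard} if $D$ is connected and $\cK$ is degree-feasible and uncolorable. For $w\in V(D)$, let $\Omega_w$ be the set of all good partial transversals with domain $V(D)-w$. We begin with three standard operations: greedy extension, shifting, and reduction.

\begin{proposition}[Greedy extension]\label{prop:greedy}
Let $\cK$ be degree-feasible, and let $T$ be good with $D-\dom(T)$ connected. Then for every vertex $w\notin\dom(T)$, some member of $\Omega_w$ contains $T$.
\end{proposition}

\begin{proof}
Color the vertices $v\neq w$ of $D-\dom(T)$ in order of nonincreasing distance from $w$ in the underlying graph of $D-\dom(T)$. When $v$ is reached, one of its neighbors lies outside the domain of the current good set $S$. By \eqref{eq:cover}, $\sum_{x\in X_v}d_S(x)$ is then smaller than $d_D(v)\leq f(X_v)$ in some coordinate. Hence some $x\in X_v$ has $d_S(x)\not\geq f(x)$, and $S+x$ is good by \eqref{eq:extend}.
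\end{proof}

Taking $T=\varnothing$, we see that every $\Omega_w$ is nonempty when $\cK$ is hard.

\begin{proposition}[Shifting]\label{prop:shift}
Let $\cK$ be hard, let $w\in V(D)$, and let $T\in\Omega_w$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $f(x)=d_T(x)$ for all $x\in X_w$, and $f(X_w)=d_D(w)$.
\item Let $u$ be a neighbor of $w$ and let $y\in T\cap X_u$. Then $y$ has exactly one neighbor $x$ in $X_w$, we have $d_y(x)=d_u(w)$, and $T-y+x\in\Omega_u$.
\item The \DF{shift} $\sigma_{wu}\colon T\mapsto T-y+x$ is a bijection from $\Omega_w$ to $\Omega_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cK$ is uncolorable, \eqref{eq:extend} gives $f(x)\leq d_T(x)$ for all $x\in X_w$. With \eqref{eq:cover} we get
\[
d_D(w)\leq f(X_w)\leq\sum_{x\in X_w}d_T(x)=\sum_{y\in T}\sum_{x\in X_w}d_y(x)\leq d_D(w).
\]
So equality holds term by term, which proves (a).

For $y$ as in (b), the same equality gives $\sum_{x\in X_w}d_y(x)=d_u(w)\neq\zero$. Let $x\in X_w$ be any neighbor of $y$, and put $S=T-y$. Then $d_S(x)=f(x)-d_y(x)\not\geq f(x)$, so $S+x\in\Omega_u$ by \eqref{eq:extend}. Applying (a) to $S+x$, we find that $d_x(y)=f(y)-d_S(y)$ does not depend on the choice of $x$. Thus two neighbors of $y$ in $X_w$ would both be out-neighbors or both be in-neighbors of $y$, contrary to the matching condition. This proves (b). Finally, $\sigma_{uw}$ exchanges $x$ for its unique neighbor $y$ in $X_u$, so $\sigma_{wu}$ and $\sigma_{uw}$ are mutually inverse.
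\end{proof}

\begin{proposition}[Reduction]\label{prop:reduce}
Let $\cK$ be hard, and let $T$ be good with $D'=D-\dom(T)$ connected. Then $D'$, the restriction of $(X,H)$ to $D'$, and the function $f'=f-d_T$ form a hard configuration, denoted by $\cK/T$.
\end{proposition}

\begin{proof}
For $w\in V(D')$, extend $T$ to some $S\in\Omega_w$. Then $f=d_S\geq d_T$ on $X_w$, so $f'$ is nonnegative. By \eqref{eq:cover}, $f'(X_w)\geq d_D(w)-d_{\dom(T)}(w)=d_{D'}(w)$. If $T'$ is a transversal over $D'$, then $T\cup T'$ contains a core $Q$ for $f$. As $T$ is good, $Q\setminus T$ is nonempty. It is a core for $f'$, since $d_{Q\setminus T}\geq d_Q-d_T\geq f'$ on $Q\setminus T$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}[Densities]\label{lem:density}
Let $\cK$ be hard with $|D|\geq2$. To each color $x\in X_v$ of each nonseparating vertex $v$ one can assign a real number $p(x)\geq0$, its \DF{density}, so that the following hold.
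\begin{enumerate}[label={\rm(\alph*)}]
\item $f(x)=p(x)\,d_D(v)$, and the densities of the colors of $v$ sum to $1$.
\item Adjacent colors of nonseparating vertices have equal densities.
\item If $p(x)>0$ and $u$ is a neighbor of $v$, then $x$ has exactly one neighbor $y$ in $X_u$, and $d_y(x)=d_u(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shifts are bijections and $D$ is connected, so all sets $\Omega_u$ have the same size $m>0$. A shift along an edge of $\UG(D-v)$ does not change the color of $v$. Since $D-v$ is connected, the number
\[
p(x)=\frac1m\,\bigl|\{T\in\Omega_u : x\in T\}\bigr|
\]
is therefore the same for all $u\neq v$. These numbers clearly sum to $1$ over $X_v$.

Let $u$ be a neighbor of $v$. For $T\in\Omega_v$, the color of $u$ in $T$ is adjacent to $x$ if and only if $x\in\sigma_{vu}(T)$. This happens for exactly $m\,p(x)$ sets $T$, and each time that color contributes $d_u(v)$ to $d_T(x)$. Summing $f(x)=d_T(x)$ over $\Omega_v$ gives
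\[
m\,f(x)=\sum_{T\in\Omega_v}d_T(x)=\sum_{u\neq v}m\,p(x)\,d_u(v)=m\,p(x)\,d_D(v),
\]
which proves (a).

If $u$ is nonseparating and $y\in X_u$ is adjacent to $x$, then $\sigma_{vu}$ maps the members of $\Omega_v$ containing $y$ to members of $\Omega_u$ containing $x$. Hence $p(y)\leq p(x)$, and (b) follows by symmetry. In (c), the color $x$ belongs to a member of $\Omega_u$. By Proposition~\ref{prop:shift}(b), it has a unique neighbor $y$ in $X_u$, and $d_x(y)=d_v(u)$, which is equivalent to $d_y(x)=d_u(v)$.
\end{proof}

We also need a fact about graphs. It is implicit, with this proof, in the work of Lu, Wang, and Wang \cite[Section~2]{LWW}. Call a path $(z,u,v)$ in a graph $G$ \DF{free} if $G-z-u$ and $G-z-v$ are both connected.

\begin{lemma}\label{lem:graph}
Let $G$ be a 2-connected graph in which $z$ and $v$ are adjacent for every free path $(z,u,v)$. Then $G$ is a complete graph or a cycle.
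\end{lemma}

\begin{proof}
Assume that $G$ is not complete, and let $z$ be any vertex of minimum degree $\delta\geq2$. For an end-block $B$ of $G-z$, let $I(B)$ be the set of vertices of $B$ that do not separate $G-z$. This set induces a connected graph, as it is a block minus at most one vertex. It contains a neighbor of $z$, as $G$ is 2-connected. Applying the hypothesis along the edges inside $I(B)$, we find that $z$ is adjacent to all of $I(B)$.

Since $\delta<|G|-1$, it follows that $G-z$ is not a block. Take two of its end-blocks $B_1,B_2$. The sets $I(B_j)$ are disjoint, and each vertex of $I(B_j)$ has degree at most $|I(B_j)|+1$ in $G$. Therefore
\[
\delta\geq|I(B_1)|+|I(B_2)|\geq2(\delta-1)\geq\delta .
\]
So $\delta=2$, each $I(B_j)$ is a single vertex, and both neighbors of $z$ have degree $2$. As $z$ was any vertex of minimum degree, the connected graph $G$ is 2-regular.
\end{proof}

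Together with Proposition~\ref{prop:easy}, the following statement proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
Every hard configuration $\cK=(D,X,H,f)$ is constructible.
\end{theorem}

\begin{proof}
We use induction on $|D|$. If $|D|=1$, then $f=\zero$ by Proposition~\ref{prop:shift}(a), and $\cK$ is an M-configuration.

Suppose that $D$ has a separating vertex $v$. Write $D=D^1\cup D^2$, where $D^1,D^2$ are connected, have order at least two, and share only $v$. Take $T\in\Omega_v$, and let $T^i$ be its part over $D^i-v$. Then $\cK/T^2$ and $\cK/T^1$ are hard configurations on $D^1$ and $D^2$, so they are constructible by induction. Their functions agree with $f$ outside $X_v$, and on $X_v$ they add up to $2f-d_T=f$. Hence $\cK$ arises by merging them.

From now on $D$ is a block with $|D|\geq2$ and underlying graph $G$. We show that $\cK$ is basic. Deleting the colors with $f(x)=\zero$ leaves a hard configuration, and if that one is basic, then so is $\cK$. We may therefore assume that $f$ is nowhere $\zero$, so that all densities $p(x)$ are positive. By Lemma~\ref{lem:density}(c):
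\begin{equation}\label{eq:lift}
\parbox{0.85\textwidth}{if $u$ and $v$ are adjacent, then each $x\in X_v$ has exactly one neighbor $y\in X_u$, and $x$ is joined to $y$ in the same way as $v$ is joined to $u$.}
\end{equation}
In particular, all sets $X_v$ have the same size $r$. If $r=1$, then $p=1$ and $\cK$ is an M-configuration. So let $r\geq2$. Then $0<p(x)<1$ for every $x\in X_v$, and $p(x)\,d_D(v)$ is a pair of integers. Thus no coordinate of any degree $d_D(v)$ equals $1$. Consequently $|D|\geq3$, and $G$ is 2-connected.

\begin{claim}
Let $(z,u,v)$ be a free path in $G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $d_z(u)$ is a positive multiple of $d_{D-z}(u)$.
\item For every $x\in X_u$, the neighbors of $x$ in $X_z$ and in $X_v$ are adjacent. In particular, $z$ and $v$ are adjacent.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Let $a\in X_z$ and $y\in X_v$ be the neighbors of $x$, and choose $b\in X_z-a$. The sets $\{a\}$ and $\{b\}$ are good, so $\cK/\{a\}$ and $\cK/\{b\}$ are hard configurations on $D-z$, with functions $f-d_a$ and $f-d_b$. Let $p_a$ and $p_b$ be their densities. Neither $u$ nor $v$ separates $D-z$, so Lemma~\ref{lem:density}(b) lets us put
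\[
\lambda=p_b(x)-p_a(x)=p_b(y)-p_a(y).
\]
Subtracting the identities of Lemma~\ref{lem:density}(a) for the two configurations gives
\[
d_a(x)-d_b(x)=\lambda\,d_{D-z}(u)
\qquad\text{and}\qquad
d_a(y)-d_b(y)=\lambda\,d_{D-z}(v).
\]
By \eqref{eq:lift}, the left side of the first equation is $d_z(u)\neq\zero$. Hence $\lambda>0$, and (a) holds. Since $d_{D-z}(v)\neq\zero$, the second equation now yields $d_a(y)\neq\zero$, which is (b).
\end{proofclaim}

By the claim and Lemma~\ref{lem:graph}, only two cases remain.

\case{1}{$G=K_n$ with $n\geq3$.}
Every path on three vertices is free. By part (a) of the claim, the head of a simple arc is a sink and its tail is a source. If $D$ had a simple arc, all arcs at its head would thus be simple, and the other $n-1\geq2$ vertices would be sources. These vertices are pairwise adjacent, which is impossible. So $D=D^\pm(K_n)$.

By part (b), any two neighbors of a color are adjacent. With \eqref{eq:lift}, this shows that the components of $H$ are induced by $r$ saturated transversals $T_1,\dots,T_r$. By Lemma~\ref{lem:density}, the density has a constant value $p_i$ on $T_i$, and there $f=(n_i,n_i)$ with $n_i=p_i(n-1)$. The $n_i$ are positive integers with sum $n-1$, so $\cK$ is a K-configuration.

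\case{2}{$G$ is a cycle $(v_1,\dots,v_n,v_1)$ with $n\geq4$.}
No coordinate of a degree equals $1$, so every degree is $(2,2)$, $(2,0)$ or $(0,2)$. Hence $D$ is a bidirected or an antidirected cycle. Integrality of $f$ forces $p=1/2$. Thus $r=2$ and $f(x)=\frac12d_D(v)$ for $x\in X_v$, which are the values prescribed in (III)--(V).

By \eqref{eq:lift}, we can write $X_{v_i}=\{x_i,y_i\}$ so that $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ are paths in $\UG(H)$. The transversal $\{x_1,y_2,x_3,y_4,\dots\}$ contains a core. Since $f$ is nowhere $\zero$, it therefore contains two adjacent colors, and these must belong to $v_1$ and $v_n$. If $n$ is odd, then $x_1x_n$, and hence $y_1y_n$, are edges of $\UG(H)$. Moreover $D$ is bidirected, so $\cK$ is an odd C-configuration by \eqref{eq:lift}. If $n$ is even, then $x_1y_n$, and hence $y_1x_n$, are edges, so $\UG(H)=C_{2n}$. By \eqref{eq:lift}, $\cK$ is then an even C-configuration or an A-configuration.
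\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:main} belongs to a line of extensions of Brooks' theorem \cite{Brooks}. The version for variable degeneracy in graphs is due to Borodin, Kostochka, and Toft \cite{BKT}. It was extended to covers of graphs by Lu, Wang, and Wang \cite{LWW} and by Kostochka, Schweser, and Stiebitz \cite{KSS}, and to digraphs in \cite{BSS} and \cite{GPR}. The common generalization proved here is that of \cite{PS}, whose proof is the only other one we know. The Gallai-type and Brooks-type results of \cite[Section~3]{PS} are deduced there from Theorem~\ref{thm:main}, and those deductions apply unchanged.

Our preparatory tools are known. Greedy coloring towards a fixed vertex is familiar from Lov\'asz's proof of Brooks' theorem \cite{Lovasz}. The reduction method appears in the work of Kostochka, Stiebitz, and Wirth \cite{KSW}. Propositions~\ref{prop:greedy}, \ref{prop:shift}(a) and~\ref{prop:reduce} are forms of \cite[Propositions~4.5 and~4.7]{PS}, and we split at a separating vertex as in \cite{PS}, with the reduction doing the verification. Shifting an uncolored vertex goes back to Gallai \cite{Gallai}. It was used for digraphs by Harutyunyan and Mohar \cite{HM} and for variable degeneracy in \cite{BSS}.

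The closest earlier argument is the undirected proof in \cite{LWW}. From it we took Lemma~\ref{lem:graph} and the idea of comparing two colors of the first vertex of a free path. There the comparison relies on the classification of smaller configurations, supplied by induction, and complete graphs need a further coloring argument. The new ingredient here is Lemma~\ref{lem:density}, which we have not found in earlier work. It holds for all types of block at once and is proved without knowing what the types are. It also controls the directions of the arcs, so the asymmetric functions and the antidirected cycles of the directed setting require almost no extra work.

The extension to digraphs with parallel arcs, proposed in \cite{PS}, is not addressed by our argument. There a color may have several neighbors of the same kind in one set $X_w$, so the shift of Proposition~\ref{prop:shift} need not be unique.

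\begin{thebibliography}{99}

\bibitem{BBSS} J.~Bang-Jensen, T.~Bellitto, T.~Schweser, and M.~Stiebitz, On DP-coloring of digraphs, J. Graph Theory 95 (2020); arXiv:1812.09684.

\bibitem{BSS} J.~Bang-Jensen, T.~Schweser, and M.~Stiebitz, Digraphs and variable degeneracy, SIAM J. Discrete Math. 36 (2022); arXiv:2012.09713.

\bibitem{BKT} O.~V. Borodin, A.~V. Kostochka, and B.~Toft, Variable degeneracy: extensions of Brooks' and Gallai's theorems, Discrete Math. 214 (2000) 101--112.

\bibitem{Brooks} R.~L. Brooks, On colouring the nodes of a network, Proc. Cambridge Philos. Soc. 37 (1941) 194--197.

\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser.~B 129 (2018) 38--54.

\bibitem{Gallai} T.~Gallai, Kritische Graphen I, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963) 165--192.

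\bibitem{GPR} D.~Gon\c{c}alves, L.~Picasarri-Arrieta, and A.~Reinald, Brooks-type colourings of digraphs in linear time, arXiv:2405.05222.

\bibitem{HM} A.~Harutyunyan and B.~Mohar, Gallai's theorem for list coloring of digraphs, SIAM J. Discrete Math. 25 (2011) 170--180.

\bibitem{KSS} A.~V. Kostochka, T.~Schweser, and M.~Stiebitz, Generalized DP-colorings of graphs, Discrete Math. 346 (2023); arXiv:1908.00282.

\bibitem{KSW} A.~V. Kostochka, M.~Stiebitz, and B.~Wirth, The colour theorems of Brooks and Gallai extended, Discrete Math. 162 (1996) 299--303.

\bibitem{Lovasz} L.~Lov\'asz, Three short proofs in graph theory, J. Combin. Theory Ser.~B 19 (1975) 269--271.

\bibitem{LWW} F.~Lu, Q.~Wang, and T.~Wang, Cover and variable degeneracy, Discrete Math. 345 (2022); arXiv:1907.06630.

\bibitem{PS} L.~Picasarri-Arrieta and M.~Stiebitz, Generalized DP-colorings of digraphs, arXiv preprint, September 2025.

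\end{thebibliography}

\end{document}
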